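\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\def\G{{\sf G}} \def\M{{\sf M}} \def\N{{\sf N}} \def\B{{\sf B}} \def\e{{\sf e}}
\def\h{\mathcal H} \def\A{\mathcal A} \def\K{\mathcal K} \def\LL{\mathcal L}
\def\R{\mathbb R} \def\Z{\mathbb Z}
\newcommand{\FC}{$\overline{\rm FC}$}
\newcommand{\norm}[1]{\lVert#1\rVert}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{Symmetry for Fell bundle algebras over locally compact groups: hypercentrality and growth}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A locally compact group $\G$ is hypersymmetric if $L^1(\G\,\vert\,\mathscr C)$ is symmetric for every Fell bundle $\mathscr C$ over $\G$. We prove that this holds as soon as each non-trivial quotient of $\G$ has a non-trivial relatively compact conjugacy class. This covers all compactly generated groups of polynomial growth, and it contains the theorem of Flores, Jaur\'e and M\u antoiu, whose hypothesis concerns the discretization of $\G$. The condition is also necessary for Lie groups with any number of components and for almost connected groups. A compactly generated hypersymmetric group has polynomial growth, unless it has a non-discrete simple subquotient of intermediate growth. We also treat convolution-dominated kernels, and we show that rigid symmetry does not imply hypersymmetry.
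\end{abstract}

%-------------------------------------------------------------------
\section{Introduction}
%-------------------------------------------------------------------

We study the locally compact groups over which every Fell bundle has a symmetric algebra of integrable sections. Groups are Hausdorff and quotients are taken by closed normal subgroups. We write $\G_0$ for the identity component of $\G$, $\G^{\rm dis}$ for $\G$ with the discrete topology, $|\cdot|$ for left Haar measure and $r$ for the spectral radius.

\begin{defn}
A Banach $^*$-algebra is {\it symmetric} if all its elements of the form $b^*b$ have spectrum in $[0,\infty)$.
\end{defn}

It is equivalent to ask that self-adjoint elements have real spectrum, or that Pt\'ak's inequality
\begin{equation}\label{ptak}
r(b)^2\le r(b^*b)
\end{equation}
holds for every $b$. Symmetry passes to closed $^*$-subalgebras and to quotients. See \cite[Sect.\,10.4, 11.4]{Pa} for these facts and \cite[Ch.\,VIII]{FD} for Fell bundles. The next terminology is that of \cite{FJM}.

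\begin{defn}
A locally compact group $\G$ is
\begin{enumerate}
\item[(i)] {\it symmetric} if $L^1(\G)$ is symmetric;
\item[(ii)] {\it rigidly symmetric} if $L^1(\G)\hat\otimes\A$ is symmetric for all $C^*$-algebras $\A$;
\item[(iii)] {\it hypersymmetric} if $L^1(\G\,\vert\,\mathscr C)$ is symmetric for all Fell bundles $\mathscr C$ over $\G$.
\end{enumerate}
\end{defn}

One says that $\G$ has {\it subexponential growth} if $|K^n|^{1/n}\to1$ for each compact neighborhood $K$ of the unit $\e$, and {\it polynomial growth} if each sequence $|K^n|$ is polynomially bounded. Both properties imply amenability and pass to closed subgroups and quotients \cite{Gu}.

\smallskip
Much is known about (i). Compactly generated groups of polynomial growth are symmetric, by work of Ludwig \cite{Lu} and Losert \cite{Lo2}. A recent preprint of Omland \cite{Om} shows that a discrete group is symmetric exactly when it is FC-hypercentral, and announces a twisted version.

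Less is known when coefficients are allowed. Compact groups and nilpotent groups are rigidly symmetric \cite{LP,Po}. For discrete groups (ii) and (iii) agree \cite{JM}. Flores, Jaur\'e and M\u antoiu \cite[Thm.\,3.3]{FJM} proved that $\G$ is hypersymmetric if $\G^{\rm dis}$ is rigidly symmetric, and Flores \cite{Fl} added the compact groups. Neither of the last two results applies to the motion group of the plane. We use a condition that takes the topology into account.

\begin{defn}
Let $\B(\G)$ be the subgroup of elements of $\G$ whose conjugacy class is relatively compact. We call $\G$ {\it \FC-hypercentral} if $\B({\sf Q})\ne\{\e\}$ for every non-trivial quotient ${\sf Q}$ of $\G$.
\end{defn}

For discrete groups this is FC-hypercentrality. The relations between the various notions are displayed below; ``c.g.'' stands for ``compactly generated''.
{\small
$$
\begin{array}{ccccc}
\G^{\rm dis}\text{ symmetric}&&&&\G\text{ rigidly symmetric}\\[2pt]
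\big\Downarrow{\scriptstyle J_1}&&&&\big\Uparrow{\scriptstyle J_4}\\[2pt]
\G\ \overline{\rm FC}\text{-hypercentral}&&\overset{J_3}{\Longrightarrow}&&\G\text{ hypersymmetric}\\[2pt]
\big\Uparrow{\scriptstyle J_2}&&&&\big\Downarrow{\scriptstyle J_5}\\[2pt]
\G\text{ c.g. of polynomial growth}&&&&\G\text{ of subexponential growth}
\end{array}
$$}

\subsection{The case of \FC-hypercentral groups}

{\it Our main result is the implication $J_3$} (Theorem \ref{main}). With $J_1$ it contains the theorem of \cite{FJM}. With $J_2$ it extends the Ludwig--Losert theorem from $L^1(\G)$ to all Fell bundles. Combined with \cite{Om}, it shows that (i), (ii) and (iii) coincide for discrete groups. It also gives a Wiener lemma for convolution-dominated kernels with no regularity assumption.

\smallskip
The proof does not discretize the group. We attach a seminorm to each closed normal subgroup, so that $\{\e\}$ gives the $L^1$-norm and $\G$ gives a $C^*$-seminorm. We then show that the spectral radius does not drop as the subgroup grows.

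Several ingredients have precedents. Climbing through normal subgroups with bounded conjugacy classes is Ludwig's strategy \cite{Lu}, carried out there with invariant positive forms and made transfinite for discrete groups in \cite{Om}. Estimating spectral radii by the size of supports goes back to Hulanicki \cite{Hu}. The passage to operator-valued functions is used for discrete groups in \cite{FGL,JM,FJM}.

\subsection{The case of Lie groups and of compactly generated groups}

Section \ref{converse} is about necessary conditions. We prove $J_5$, and we reverse $J_3$ for a class that includes all Lie groups and all almost connected groups (Theorem \ref{lie}). For compactly generated groups, hypersymmetry implies polynomial growth unless there is a non-discrete, compactly generated, topologically simple subquotient of intermediate growth (Theorem \ref{cg}). We know of no such simple group, but we cannot rule one out. So the converse of $J_3$ is not proved for arbitrary totally disconnected groups.

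\smallskip
Finally, it is asked in \cite{FJM} whether $J_4$ is an equivalence. The $ax+b$ group shows that it is not (Theorem \ref{affine}).

%-------------------------------------------------------------------
\section{The case of \FC-hypercentral groups}
%-------------------------------------------------------------------

\subsection{The main results}

Let $\G$ be unimodular, with left regular representation $\lambda$, and let $\h$ be a Hilbert space. Denote by $\K=\K(\G,\h)$ the space of compactly supported, $^*$-strongly continuous functions $F:\G\to\mathbb B(\h)$. Operator-valued integrals are taken in the strong sense. The function $\norm{F(\cdot)}$ is bounded and lower semicontinuous, so Fubini's theorem and Weil's formula apply to it. With
$$
(FF')(x):=\int_\G F(y)F'(y^{-1}x)\,dy\,,\quad F^*(x):=F(x^{-1})^*,\quad\norm F_1:=\int_\G\norm{F(x)}\,dx\,,
$$
$\K$ is a normed $^*$-algebra. Its completion $\LL=\LL(\G,\h)$ has a contractive $^*$-representation on $\h\otimes L^2(\G)$, determined by
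$$
\Lambda(F):=\int_\G F(x)\otimes\lambda(x)\,dx\,.
$$
The results of this section rest on the next theorem, proved in Subsection \ref{proofcrucial}.

\begin{thm}\label{crucial}
An \FC-hypercentral group $\G$ is unimodular, and $r(\Phi)\le\norm{\Lambda(\Phi)}$ for every Hilbert space $\h$ and every $\Phi\in\LL(\G,\h)$.
\end{thm}

\begin{thm}\label{main}
Every \FC-hypercentral locally compact group is hypersymmetric.
\end{thm}

\begin{proof}
By Theorem \ref{crucial}, $r(\Phi)^2\le\norm{\Lambda(\Phi^*\Phi)}\le r(\Phi^*\Phi)$, so $\LL(\G,\h)$ is symmetric. A Fell bundle $\mathscr C$ has a strongly continuous $^*$-representation $\pi$, on some $\h$, which is isometric on each fibre \cite[\S VIII.16]{FD}. Then $\Phi\mapsto\pi\circ\Phi$ is an isometric $^*$-morphism from $C_{\rm c}(\G\,\vert\,\mathscr C)$ to $\K(\G,\h)$. Hence $L^1(\G\,\vert\,\mathscr C)$ is a closed $^*$-subalgebra of $\LL(\G,\h)$.
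\end{proof}

The following consequence is derived in Subsection \ref{examples}.

\begin{cor}\label{classes}
Each of the following conditions makes $\G$ \FC-hypercentral, and thus hypersymmetric:
\begin{enumerate}
\item[(a)] $\G$ is compactly generated and has polynomial growth;
\item[(b)] $\G/\overline\Gamma$ is compact for some subgroup $\Gamma$ such that $\Gamma^{\rm dis}$ is FC-hypercentral;
\item[(c)] $\G/\overline\Gamma$ is compact for some subgroup $\Gamma$ such that $\Gamma^{\rm dis}$ is symmetric.
\end{enumerate}
\end{cor}

\begin{rem}
Taking $\Gamma=\G$ in (c) gives \cite[Thm.\,3.3]{FJM} and removes the type I hypothesis from \cite[Thm.\,3.4]{FJM}. The groups $\R^d\rtimes SO(d)$, $d\ge2$, and $\mathbb Q_p^d\rtimes GL_d(\Z_p)$ satisfy (b). They are not compact, and their discretizations are not symmetric, since all their non-trivial conjugacy classes are infinite.
\end{rem}

\subsection{Tame normal subgroups}

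\begin{defn}
A closed normal subgroup $\M$ of $\G$ is {\it tame} if each compact subset of $\M$ lies in a compact neighborhood $\Omega$ of $\e$ in $\M$ which is invariant under conjugation by $\G$ and satisfies $|\Omega^n|_\M^{1/n}\to1$.
\end{defn}

\begin{lem}\label{tame}
If $\B(\G)\ne\{\e\}$, then $\G$ has a non-trivial tame subgroup.
\end{lem}

\begin{proof}
Compact normal subgroups are tame, so assume that they are all trivial. Let $C$ be the closure of a non-trivial relatively compact conjugacy class, and let $\M$ be the closed subgroup generated by $C$. It is normal and compactly generated, and $\B(\M)$ is dense in $\M$.

In a compactly generated group the subgroup $\B$ is closed (Trofimov, Cornulier; see \cite[Thm.\,2.8]{Co}), so $\B(\M)=\M$. By U\v sakov's theorem \cite[Thm.\,2.3]{CM}, a compactly generated group with this property has a largest compact subgroup, with quotient $\R^a\times\Z^b$. That subgroup is normal in $\G$, hence trivial.

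Thus $\M=\R^a\times\Z^b$, and conjugation extends to a linear action of $\G$ on $\R^{a+b}$. The invariant compact set $C$ spans $\R^{a+b}$, so the convex hull of $C\cup(-C)$ is the unit ball of an invariant norm. Take for $\Omega$ the intersection of $\M$ with a large ball.
\end{proof}

Let $(\N_i)$ be a chain of closed normal subgroups, let $\M:=\overline{\bigcup_i\N_i}$, and let $W$ be a compact neighborhood of $\e$ in $\M$. The open sets ${\rm int}(W)\N_i$ increase and cover $\M$. Therefore
\begin{equation}\label{chain}
\text{each compact subset of }\M\text{ lies in }W\N_i\text{ for large }i.
\end{equation}

\begin{lem}\label{unimod}
An \FC-hypercentral group and all its quotients are unimodular.
\end{lem}

\begin{proof}
The quotients are again \FC-hypercentral, so we only treat $\G$. For closed normal subgroups $\N\subset\M$, let $d_x(\M/\N)$ be the factor by which conjugation by $x\in\G$ multiplies the Haar measure of $\M/\N$. Weil's formula gives $d_x(\M)=d_x(\N)\,d_x(\M/\N)$. Consider those $\N$ for which $d_x(\N)=1$ for all $x$.

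If $(\N_i)$ is a chain of such subgroups, then $xWx^{-1}\subset W\N_i$ for some $i$, by \eqref{chain}. Hence $d_x(\M)=d_x(\M/\N_i)\le1$. The same holds for $x^{-1}$, so $d_x(\M)=1$. Zorn's lemma now gives a maximal $\N$.

If $\N\ne\G$, Lemma \ref{tame} provides a non-trivial tame subgroup $\M/\N$ of $\G/\N$. It has an invariant compact neighborhood of the unit, so $d_x(\M/\N)=1$, against maximality. Hence $d_x(\G)=1$ for all $x$.
\end{proof}

\subsection{Integration along cosets}

In this subsection $\G$ and all its quotients are unimodular. The Haar measure of a closed normal subgroup $\M$ is then invariant under conjugation by $\G$ and under inversion. Translating it, we get a measure on each coset $\omega\in\G/\M$. This family of measures is preserved by left translations, right translations and inversion. Measures on quotients are normalized by Weil's formula.

\smallskip
A {\it piece over} $\omega$ is either a compactly supported $^*$-strongly continuous function $u:\omega\to\mathbb B(\h)$, or a point mass $a\delta_x$ with $a\in\mathbb B(\h)$ and $x\in\omega$. We view pieces as operator-valued measures on $\G$. The convolution of pieces over $\omega$ and $\sigma$ is a piece over $\omega\sigma$, and it is a function if one of the factors is. We set
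$$
\Lambda(u):=\int_\omega u(x)\otimes\lambda(x)\,dx\,,\qquad\Lambda(a\delta_x):=a\otimes\lambda(x)\,,
$$
so that $\Lambda(u*v)=\Lambda(u)\Lambda(v)$. The norms $\norm u_p$ refer to the measure on the coset.

Write $F_\omega$ for the restriction of a function $F$ to $\omega$. For $F,\Theta\in\K$ and $\rho\in\G/\M$ one has, pointwise on $\rho$,
\begin{equation}\label{disint}
(F\Theta)_\rho=\int_{\G/\M}F_\omega*\Theta_{\omega^{-1}\rho}\,d\omega=\int_\G F(x)\delta_x*\Theta_{x^{-1}\rho}\,dx\,.
\end{equation}
Hence $(Q_\M F)(\omega):=\Lambda(F_\omega)$ defines a contractive morphism from $\K(\G,\h)$ to $\K\big(\G/\M,\h\otimes L^2(\G)\big)$. It extends to the completions. For $\Phi\in\LL$ put
$$
\norm\Phi_\M:=\norm{Q_\M\Phi}_1\le\norm\Phi_1\,,\qquad r_\M(\Phi):=r(Q_\M\Phi)=\inf_n\norm{\Phi^n}_\M^{1/n}.
$$
Note that $\norm\Phi_{\{\e\}}=\norm\Phi_1$ and $\norm\Phi_\G=\norm{\Lambda(\Phi)}$. For closed normal subgroups $\N\subset\M$ we have
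\begin{equation}\label{trans}
\norm{Q_\N\Phi}_{\M/\N}=\norm\Phi_\M\,.
\end{equation}
Indeed, for $F\in\K$,
$$
(Q_{\M/\N}Q_\N F)(\omega)=\int_\omega F(x)\otimes\lambda(x)\otimes\lambda_{\G/\N}(x\N)\,dx\,,
$$
and by Fell's absorption principle this operator has the same norm as $\Lambda(F_\omega)$.

\begin{lem}\label{sandwich}
Let $u,w,v$ be pieces over $\omega,\sigma,\tau$, where $u$ and $v$ are functions. Then
$$
\norm{u*w*v}_\infty\le\norm u_2\,\norm{\Lambda(w)}\,\norm v_2\,.
$$
\end{lem}

\begin{proof}
The operator $\Lambda(w)$ is left convolution by $w$ on $L^2(\G,\h)$. Apply it to $hf$, with $h\in C_{\rm c}(\G/\M)$ and $f\in C_{\rm c}(\G,\h)$:
$$
\int_{\G/\M}|h(\rho)|^2\norm{w*f_\rho}_2^2\,d\rho\le\norm{\Lambda(w)}^2\int_{\G/\M}|h(\rho)|^2\norm{f_\rho}_2^2\,d\rho\,.
$$
The integrands are continuous and $h$ is arbitrary, so $\norm{w*f_\tau}_2\le\norm{\Lambda(w)}\norm{f_\tau}_2$. The functions $f_\tau$ are dense in $L^2(\tau,\h)$, so this inequality holds on the whole space. For unit vectors $\xi,\eta\in\h$ and $x\in\omega\sigma\tau$ we get
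$$
\big|\langle(u*w*v)(x)\xi,\eta\rangle\big|=\Big|\int_\omega\big\langle(w*v\xi)(y^{-1}x),u(y)^*\eta\big\rangle dy\Big|\le\norm{\Lambda(w)}\norm v_2\norm u_2\,.\qedhere
$$
\end{proof}

\subsection{Proof of Theorem \ref{crucial}}\label{proofcrucial}

We keep the assumptions of the previous subsection. Suppose that $\Phi=F+T$ and expand $\Phi^n$. Sorting the monomials by the first and last occurrence of $F$ gives
\begin{equation}\label{expand}
\Phi^n=T^n+\sum_{j+l=n-1}T^jFT^l+\sum_{j+k+l=n-2}T^j\big(F\Phi^kF\big)T^l,
\end{equation}
where zeroth powers are omitted. Both propositions below come from an estimate of $F\Phi^kF$.

\begin{prop}\label{step}
If $\M$ is tame in $\G$, then $r(\Phi)\le r_\M(\Phi)$ for all $\Phi\in\LL$.
\end{prop}

\begin{proof}
Let first $F,T\in\K$. Let $S$ be the support of $F$ and $\dot S$ its image in $\G/\M$. Choose $\Omega\supset S^{-1}S\cap\M$ as in the definition of tameness. Each $F_\omega$ is supported in a left translate of $\Omega$, so $\norm{F_\omega}_2\le\norm F_\infty|\Omega|^{1/2}$.

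We decompose $F$ along cosets and $T$ into point masses. On the measure space $X:=(\G/\M)\sqcup\G$, put $z(\omega):=F_\omega$ and $z(x):=T(x)\delta_x$. Then
$$
\int_X\norm{\Lambda(z(\chi))}\,d\chi=\norm F_\M+\norm T_1\,.
$$
Apply \eqref{disint} repeatedly, using the first formula for the factors $F$ and the second for the factors $T$. Taking norms and integrating, we obtain for $k\ge0$
$$
\norm{F(F+T)^kF}_1\le\int_{\dot S}\int_{X^k}\int_{\dot S}\norm{F_\omega*z(\chi_1)*\dots*z(\chi_k)*F_\tau}_1\,d\omega\,d\chi\,d\tau\,.
$$
Each of the $k+2$ factors is supported in a left translate of $\Omega$. As $\Omega$ is conjugation invariant, their product is supported in a left translate of $\Omega^{k+2}$. By Lemma \ref{sandwich} it is bounded by $\norm F_\infty^2|\Omega|\prod_j\norm{\Lambda(z(\chi_j))}$. Hence
\begin{equation}\label{stepest}
\norm{F(F+T)^kF}_1\le|\dot S|^2\,\norm F_\infty^2\,|\Omega|\,|\Omega^{k+2}|\,\big(\norm F_\M+\norm T_1\big)^k.
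\end{equation}
The right-hand side depends on $T$ only through $\norm T_1$, so \eqref{stepest} extends to all $T\in\LL$.

Now let $\Phi\in\LL$ and $\epsilon>0$. Write $\Phi=F+T$ with $F\in\K$ and $\norm T_1\le\epsilon$. Then $\norm F_\M+\norm T_1\le c:=\norm\Phi_\M+2\epsilon$. By \eqref{expand} and \eqref{stepest}, $\norm{\Phi^n}_1\le Cn^2|\Omega^n|c^n$ with $C$ independent of $n$. So $r(\Phi)\le c$, and therefore $r(\Phi)\le\norm\Phi_\M$. It remains to apply this to the powers of $\Phi$.
\end{proof}

\begin{prop}\label{limit}
Let $(\N_i)$ be a chain of closed normal subgroups and $\M:=\overline{\bigcup_i\N_i}$. Then $\inf_ir_{\N_i}(\Phi)\le r_\M(\Phi)$ for all $\Phi\in\LL$.
\end{prop}

\begin{proof}
We claim that for each $F\in\K$ there is a constant $C_F$ such that
\begin{equation}\label{limest}
\limsup_i\norm{F\Psi F}_{\N_i}\le C_F\norm\Psi_\M\,,\quad\forall\,\Psi\in\LL\,.
\end{equation}
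All the seminorms are dominated by $\norm\cdot_1$, so we may assume that $\Psi\in\K$. Fix a Haar measure on $\M$ and a compact neighborhood $W$ of $\e$ in $\M$. With $S$ and $\dot S$ as before, put
$$
D:=S^{-1}S\cap\M\,,\qquad K:=S\,({\rm supp}\,\Psi)\,S\,,\qquad A:=\norm F_\infty|WD|_\M\,.
$$
By \eqref{chain}, if $\N=\N_i$ is large enough, then $W\N$ contains both $D$ and $K^{-1}K\cap\M$.

We now work in $\G/\N$, with the normal subgroup $\M/\N$ and the functions $\bar F:=Q_\N F$ and $\bar\Psi:=Q_\N\Psi$. Let $m$ be the measure of the image of $W$ in $\M/\N$. By the choice of $\N$, a coset of $\M/\N$ meets the image of $S$, and the image of $K$, in a set of measure at most $m$. Weil's formula in $\M$ gives $m\,|D\cap\N|_\N\le|WD|_\M$. Since a coset of $\N$ meets $S$ inside a left translate of $D\cap\N$, we get
$$
\norm{\bar F}_\infty\le\norm F_\infty|D\cap\N|_\N\le A/m\,,\qquad\norm{\bar F_\omega}_2\le A/m^{1/2}.
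$$
The function $\bar F_\omega*\bar\Psi_\sigma*\bar F_\tau$ is supported in the image of $K$. So Lemma \ref{sandwich} yields
$$
\norm{\bar F_\omega*\bar\Psi_\sigma*\bar F_\tau}_1\le m\,\norm{\bar F_\omega*\bar\Psi_\sigma*\bar F_\tau}_\infty\le A^2\norm{\Lambda(\bar\Psi_\sigma)}\,.
$$
Integrate over $\omega,\tau\in\dot S$ and $\sigma\in\G/\M$. By \eqref{disint} and \eqref{trans},
$$
\norm{F\Psi F}_\N=\norm{\bar F\bar\Psi\bar F}_1\le A^2|\dot S|^2\norm{\bar\Psi}_{\M/\N}=A^2|\dot S|^2\norm\Psi_\M\,.
$$
This proves \eqref{limest}, since $A^2|\dot S|^2$ depends neither on $\Psi$ nor on $i$.

Write again $\Phi=F+T$ with $F\in\K$ and $\norm T_1\le\epsilon$, and put $c:=\norm\Phi_\M+\epsilon$. In \eqref{expand}, estimate the terms with $k\ge1$ by \eqref{limest} and the other terms by $\norm\cdot_1$. This gives, for each $n$,
$$
\inf_ir_{\N_i}(\Phi)^n\le\limsup_i\norm{\Phi^n}_{\N_i}\le Cn^2c^n,
$$
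with $C$ independent of $n$. Thus $\inf_ir_{\N_i}(\Phi)\le\norm\Phi_\M$, and we apply this to the powers of $\Phi$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{crucial}]
By Lemma \ref{unimod} the two propositions apply to $\G$ and to its quotients. Fix $\Phi\in\LL$ and consider the closed normal subgroups $\N$ with $r(\Phi)\le r_\N(\Phi)$. The trivial subgroup is one of them. By Proposition \ref{limit} and Zorn's lemma there is a maximal one, say $\N$.

If $\N\ne\G$, Lemma \ref{tame} gives a non-trivial tame subgroup $\M/\N$ of $\G/\N$. By Proposition \ref{step} and \eqref{trans},
$$
r(\Phi)\le r(Q_\N\Phi)\le r_{\M/\N}(Q_\N\Phi)=r_\M(\Phi)\,,
$$
which contradicts maximality. So $r(\Phi)\le r_\G(\Phi)\le\norm{\Lambda(\Phi)}$.
\end{proof}

\subsection{Classes of \FC-hypercentral groups}\label{examples}

The next lemma uses the classical arguments relating growth to eigenvalues; compare \cite{Gu,Lo1}.

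\begin{lem}\label{component}
If $\G$ has subexponential growth and $\G_0\ne\{\e\}$, then $\B(\G)\ne\{\e\}$.
\end{lem}

\begin{proof}
We may assume that $\G$ has no non-trivial compact normal subgroup. The largest compact normal subgroup of $\G_0$ is then trivial, so $\G_0$ is a Lie group \cite[Lemma 2.2]{CM}. Being amenable and non-compact, it is not semisimple. The last non-trivial term of the closed derived series of its radical is connected, Abelian and normal in $\G$. Its maximal torus is trivial, so it is a vector group. Let $E$ be a minimal non-zero $\G$-invariant subspace of it, and let $\theta:\G\to GL(E)$ be the conjugation action.

Suppose that some $\theta(g)$ has an eigenvalue of modulus different from $1$. After replacing $g$ by a positive or negative power, we find a real-linear map $\ell:E\to\mathbb C$ and $v\in E$ with $\ell(v)=1$ and $\ell\circ\theta(g)=z\ell$, where $|z|\ge2$. The $2^n$ elements
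$$
v^{\epsilon_0}g\,v^{\epsilon_1}g\cdots v^{\epsilon_{n-1}}g\cdot g^{-n}=\sum_{j<n}\epsilon_j\theta(g)^jv\in E\,,\qquad\epsilon_j\in\{0,1\}\,,
$$
are words of length at most $3n$ in $v,g^{\pm1}$. Their images under $\ell$ are at mutual distance at least $1$. So the corresponding left translates of a fixed small neighborhood of $\e$ are disjoint, which contradicts subexponential growth.

Thus $|{\rm tr}\,\theta(g)|\le\dim E$ for all $g$. The real algebra spanned by $\theta(\G)$ acts irreducibly, so it is simple, and the form ${\rm tr}(ab)$ is non-degenerate on it. Choose a basis of the form $\theta(g_j)$. The numbers ${\rm tr}\big(\theta(g)\theta(g_j)\big)$ are linear coordinates of $\theta(g)$, and they are bounded. Hence $\theta(\G)$ is bounded and $E\subset\B(\G)$.
\end{proof}

\begin{lem}\label{criterion}
Suppose that $\G$ has subexponential growth and that $\G/\G_0$ has a compact open normal subgroup $U$ with FC-hypercentral quotient. Then $\G$ is \FC-hypercentral.
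\end{lem}

\begin{proof}
Let ${\sf Q}$ be a non-trivial quotient. If ${\sf Q}_0\ne\{\e\}$, use Lemma \ref{component}. Otherwise ${\sf Q}$ is a quotient of $\G/\G_0$. Then either the image of $U$ is a non-trivial compact normal subgroup, or ${\sf Q}$ is a quotient of $(\G/\G_0)/U$. In both cases $\B({\sf Q})\ne\{\e\}$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{classes}]
(a) A compactly generated totally disconnected group of polynomial growth has a compact open normal subgroup \cite{Lo1}, and the quotient is virtually nilpotent \cite{Gr}. Apply this to $\G/\G_0$ and use Lemma \ref{criterion}.

(b) The hypothesis passes to quotients, so it suffices to show that $\B(\G)\ne\{\e\}$ when $\G\ne\{\e\}$. If $\Gamma$ is trivial, $\G$ is compact. Otherwise some $y\in\Gamma\setminus\{\e\}$ has a finite $\Gamma$-conjugacy class, which is also its $\overline\Gamma$-conjugacy class. Since $\G=C\overline\Gamma$ with $C$ compact, $y\in\B(\G)$.

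(c) Symmetric discrete groups are FC-hypercentral \cite{Om}, so (b) applies. (When $\Gamma^{\rm dis}$ is rigidly symmetric, one may use \cite{JM} and Proposition \ref{necessary} instead of \cite{Om}.)
\end{proof}

\subsection{Convolution-dominated kernels}

Let $\G$ be unimodular and second countable. Let $CD(\G)$ be the Banach $^*$-algebra of measurable kernels $k:\G\times\G\to\mathbb C$ such that
$$
\norm k_{CD}:=\int_\G\operatorname*{ess\,sup}_x|k(x,s^{-1}x)|\,ds<\infty\,,
$$
and let $T_k$ be the integral operator on $L^2(\G)$ with kernel $k$. The results of \cite{FL1,FJM} require some uniform continuity of the kernels. The full algebra is treated in \cite{FL2} for special groups, such as those with relatively compact commutator subgroup.

\begin{cor}
Let $\G$ be second countable and \FC-hypercentral. Then $CD(\G)$ is symmetric. If $k\in CD(\G)$, $z\ne0$ and $z+T_k$ is invertible on $L^2(\G)$, then its inverse is $z^{-1}+T_l$ for some $l\in CD(\G)$.
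\end{cor}

\begin{proof}
Define operators on $\h:=L^2(\G)$ by $[F_k(s)\xi](x):=k(x,s^{-1}x)\xi(s^{-1}x)$. Then $\int\norm{F_k(s)}ds=\norm k_{CD}$. The map $k\mapsto F_k$ respects involutions and turns composition of kernels into convolution.

The kernels for which $F_k$ is bounded and compactly supported are dense. For two of them the convolution $F_kF_l$ belongs to $\K$, by continuity of translations in $L^1(\G,\h)$. So the closed linear span of all products in $CD(\G)$ embeds isometrically in $\LL$. On $L^2(\G\times\G)$, the change of variables $(x,y)\mapsto(x,x^{-1}y)$ turns $\Lambda(F_k)$ into $T_k\otimes1$. By Theorem \ref{crucial},
$$
r(k)^2=r(k^2)\le\norm{T_k^2}\le\norm{T_k}^2\le r(k^*k)\,.
$$
Hence $CD(\G)$ is symmetric, and $r(k)=\norm{T_k}$ for self-adjoint $k$. For a faithful $^*$-representation, this equality implies that every element has the same non-zero spectrum as its image (Hulanicki's lemma, see \cite{FGLLM}). This is the second assertion.
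\end{proof}

%-------------------------------------------------------------------
\section{The case of Lie groups and of compactly generated groups}\label{converse}
%-------------------------------------------------------------------

\subsection{The converse results}

\begin{thm}\label{lie}
Suppose that $\G/\G_0$ has a compact open normal subgroup; for instance, $\G$ is a Lie group with any number of components, or is almost connected. The following are equivalent:
\begin{enumerate}
\item[(i)] $\G$ is hypersymmetric;
\item[(ii)] $\G$ is \FC-hypercentral;
\item[(iii)] $\G$ is symmetric and has subexponential growth.
\end{enumerate}
\end{thm}

\begin{thm}\label{cg}
Let $\G$ be compactly generated and hypersymmetric. Then either $\G$ has polynomial growth, or some closed subgroup of $\G/\G_0$ has a non-discrete, compactly generated, topologically simple quotient whose growth is subexponential but not polynomial.
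\end{thm}

Together with Corollary \ref{classes}(a), this gives:

\begin{cor}
Let $\G$ be compactly generated, with $\G/\G_0$ discrete, compact or solvable. Then $\G$ is hypersymmetric if and only if it has polynomial growth.
\end{cor}

\subsection{Restrictions on growth}

\begin{lem}\label{perm}
Hypersymmetry passes to open subgroups and to quotients.
\end{lem}

\begin{proof}
A bundle over an open subgroup extends to $\G$ by zero fibres, with the same $L^1$-algebra. Let $\mathscr D$ be a Fell bundle over $\G/\N$ and $\mathscr C$ its pull-back to $\G$. Integration over $\N$ is a contractive $^*$-morphism $L^1(\G\,\vert\,\mathscr C)\to L^1(\G/\N\,\vert\,\mathscr D)$. It is onto, because pulling back a section and multiplying it by a Bruhat function is an isometric right inverse.
\end{proof}

Let $\Delta$ be the modular function and put $\mu(K):=\int_K\Delta(s)^{-1/2}ds$.

\begin{lem}\label{shift}
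Let $\G$ be hypersymmetric and $V$ a compact symmetric neighborhood of $\e$. Let $(K_j)$ be a finite or infinite sequence of compact sets, and let $c_j\in(0,1]$ satisfy $\sum_jc_j\,\mu(VK_jV)<\infty$. For each $\rho>1$ there is a constant $C$ such that
$$
c_{j_1}\cdots c_{j_n}\,\mu(K_{j_n}\cdots K_{j_1})\le C\rho^n\quad\text{for all }n\text{ and all }j_1,\dots,j_n\,.
$$
\end{lem}

\begin{proof}
We form a direct sum of weighted shifts, one along each path in $\G$. A path is a finite sequence $p=\big((j_1,s_1),\dots,(j_n,s_n)\big)$ with $s_i\in K_{j_i}$. Put $g_{p,0}:=\e$ and $g_{p,i}:=s_i\cdots s_1$. To $p$ attach a copy of $\mathbb C^{n+1}$, with matrix units $E^p_{i,l}$, $0\le i,l\le n$. Let $\h$ be the direct sum of these spaces.

Let $\A$ be the $C^*$-algebra of bounded functions $f:\G\to\mathbb B(\h)$ with $\sup_x\norm{f(z^{-1}x)-f(x)}\to0$ as $z\to\e$. The group acts continuously on $\A$ by left translations. By hypothesis, the $L^1$-algebra $\mathfrak B$ of this action is symmetric. We describe its elements by kernels $k$, through
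$$
[\Phi(s)](x)=\Delta(s)^{-1/2}k(x,s^{-1}x)\,.
$$
The involution becomes $k^*(x,y)=k(y,x)^*$. The product becomes composition of kernels with respect to the right Haar measure $f\mapsto\int f(t^{-1})dt$.

Choose a continuous $\phi\ge0$ supported in $V$, with $\phi(\e)>0$ and $\int\phi(t^{-1})^2dt=1$. Set
$$
k_j(x,y):=\bigoplus_p\sum_{i:\,j_i=j}\phi\big(xg_{p,i}^{-1}\big)\,\phi\big(yg_{p,i-1}^{-1}\big)\,E^p_{i,i-1}\,.
$$
This operator has norm at most $\norm\phi_\infty^2$, and it vanishes unless $xy^{-1}\in VK_jV$. As $\phi$ is uniformly continuous, $k_j$ defines an element $\Phi_j\in C_{\rm c}(\G,\A)$, and $\Phi:=\sum_jc_j\Phi_j$ converges in $\mathfrak B$. The two estimates below are checked on large partial sums and pass to the limit.

The kernel of $(\Phi^*\Phi)^n$ is
$$
\bigoplus_p\sum_ic_{j_i}^{2n}\,\phi\big(xg_{p,i-1}^{-1}\big)\,\phi\big(yg_{p,i-1}^{-1}\big)\,E^p_{i-1,i-1}\,,
$$
so $\norm{(\Phi^*\Phi)^n}\le\norm\phi_\infty^2\,\mu(V^2)$. By \eqref{ptak}, $r(\Phi)\le1$.

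On the other hand, let $s\in K_{j_n}\cdots K_{j_1}$ and take a path $p$ with these indices and $g_{p,n}=s$. At the point $(s,\e)$, the coefficient of $E^p_{n,0}$ in the kernel of $\Phi^n$ is $c_{j_1}\cdots c_{j_n}\phi(\e)^2$. Therefore
$$
\norm{\Phi^n}\ge\phi(\e)^2\,c_{j_1}\cdots c_{j_n}\,\mu(K_{j_n}\cdots K_{j_1})\,.
$$
Since $r(\Phi)<\rho$, the lemma follows.
\end{proof}

Part (b) of the next result also follows from Omland's stronger theorem \cite{Om}. We give a short direct proof. Like his, it uses the switching elements of \cite{FHTV}; the pattern of weights is that of Kakutani's weighted shift.

\begin{prop}\label{necessary}
Let $\G$ be hypersymmetric. Then
\begin{enumerate}
\item[(a)] $\G$ is unimodular and has subexponential growth;
\item[(b)] every discrete quotient of an open subgroup of $\G$ is FC-hypercentral.
\end{enumerate}
\end{prop}

\begin{proof}
(a) Lemma \ref{shift}, with a single set $K$ of weight $1$, gives $\limsup_n\mu(K^n)^{1/n}\le1$. For $K=V\cup\{g\}$ we have $\mu(K^{n+1})\ge\mu(g^nV)=\Delta(g)^{-n/2}\mu(V)$. So $\Delta(g)\ge1$ for all $g$. Hence $\Delta=1$ and $\mu$ is the Haar measure.

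(b) By Lemma \ref{perm}, it suffices to exclude that $\G$ is discrete and non-trivial, with all non-trivial conjugacy classes infinite. In such a group, each finite set $A$ admits $t$ with $|AtA|=|A|^2$. Indeed, if $t$ fails, then $t^{-1}xt=y$ for some $x\in A^{-1}A\setminus\{\e\}$ and $y\in AA^{-1}$. So the failing elements lie in finitely many cosets of centralizers of infinite index, and such cosets cannot cover $\G$ \cite[Lemma 4.1]{Ne}.

Take a set $A_0$ with five elements, and choose $t_k$ inductively so that $A_k:=A_{k-1}t_kA_{k-1}$ has $5^{2^k}$ elements. Apply Lemma \ref{shift} with $V=\{\e\}$, $K_0=A_0$, $K_j=\{t_j\}$ for $j\ge1$, and $c_j=2^{-j}$. The set $A_k$ is a product of $2^{k+1}-1$ factors, among which $K_j$ occurs $2^{k-j}$ times. Since $\sum_jj2^{-j}=2$, the product of their weights is at least $4^{-2^k}$. Thus $(5/4)^{2^k}\le C\rho^{2^{k+1}}$ for all $k$, which is false if $\rho^2<5/4$.
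\end{proof}

\subsection{Proof of Theorems \ref{lie} and \ref{cg}}

\begin{proof}[Proof of Theorem \ref{lie}]
The implication (ii)$\Rightarrow$(i) is Theorem \ref{main}. Proposition \ref{necessary} gives (i)$\Rightarrow$(iii) and, with Lemma \ref{criterion}, also (i)$\Rightarrow$(ii). Under (iii), the discrete quotients of $\G$ are symmetric, hence FC-hypercentral by \cite{Om}. So Lemma \ref{criterion} gives (ii).
\end{proof}

For the second theorem we need a topological form of an argument of Milnor \cite{Mi}.

\begin{lem}\label{milnor}
Let ${\sf L}$ be compactly generated and of subexponential growth. If ${\sf O}$ is an open normal subgroup with ${\sf L}/{\sf O}$ virtually nilpotent, then ${\sf O}$ is compactly generated.
\end{lem}

\begin{proof}
The quotient has a subnormal series with finite or infinite cyclic factors, and compact generation passes to open subgroups of finite index. So we may assume that ${\sf L}/{\sf O}\cong\Z$, generated by the image of $g$. Choose a compact neighborhood $K\subset{\sf O}$ of $\e$ which generates ${\sf L}$ together with $g$. Then ${\sf O}$ is generated by the sets $g^iKg^{-i}$, $i\in\Z$.

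Let ${\sf O}_n$ be generated by those with $0\le i\le n$. If ${\sf O}_{n+1}={\sf O}_n$ for some $n$, then $g{\sf O}_ng^{-1}\subset{\sf O}_n$ and the sequence is stationary. Otherwise pick $k_i\in K$ with $y_i:=g^ik_ig^{-i}\notin{\sf O}_{i-1}$. The $2^n$ products $y_n^{\epsilon_n}\cdots y_1^{\epsilon_1}$, $\epsilon_i\in\{0,1\}$, lie in distinct left cosets of ${\sf O}_0\supset K$, since the coset determines $\epsilon_n,\epsilon_{n-1},\dots$ in turn. They have length at most $3n$ in $K\cup\{g^{\pm1}\}$, contradicting subexponential growth.

So the sequence is stationary. The same holds with $g^{-1}$ in place of $g$, and finitely many of the sets $g^iKg^{-i}$ generate ${\sf O}$.
\end{proof}

Let ${\rm Res}({\sf L})$ be the intersection of the open normal subgroups of ${\sf L}$. We use two results of Caprace and Monod on a compactly generated totally disconnected group ${\sf L}$.
\begin{itemize}
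\item ${\sf L}/{\rm Res}({\sf L})$ has a compact open normal subgroup \cite[Cor.\,4.1]{CM}.
\item If ${\sf L}$ is non-compact and has no infinite discrete quotient, then some closed cocompact normal subgroup has a non-compact, non-discrete, compactly generated, topologically simple quotient \cite[Thm.\,A]{CM}.
\end{itemize}

\begin{proof}[Proof of Theorem \ref{cg}]
The group ${\sf H}:=\G/\G_0$ is hypersymmetric, so it has subexponential growth. Let ${\sf L}$ be a compactly generated open subgroup of ${\sf H}$. The quotient of ${\sf L}/{\rm Res}({\sf L})$ by a compact open normal subgroup is finitely generated, and it is FC-hypercentral by Proposition \ref{necessary}. Such a group is virtually nilpotent \cite{Mc}, so it has a largest finite normal subgroup. It follows that ${\sf L}/{\rm Res}({\sf L})$ has a largest compact normal subgroup, which is open. Let ${\sf L}^\flat$ be its preimage in ${\sf L}$. This is an open, topologically characteristic subgroup, and it is compactly generated by Lemma \ref{milnor}.

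Put ${\sf O}:={\sf H}^\flat$. Then ${\sf O}^\flat$ is open and normal in ${\sf H}$, so it contains ${\rm Res}({\sf H})$. As ${\sf O}/{\rm Res}({\sf H})$ is compact, ${\sf O}^\flat$ has finite index in ${\sf O}$. Hence ${\sf O}/{\rm Res}({\sf O})$ is compact, and ${\sf O}$ has no infinite discrete quotient.

If ${\sf O}$ is not compact, the second result above provides a simple subquotient, which inherits subexponential growth. It has no compact open normal subgroup, so its growth is not polynomial \cite{Lo1}.

If ${\sf O}$ is compact, then ${\sf H}$ has polynomial growth, since ${\sf H}/{\sf O}$ is virtually nilpotent. By the results of Guivarc'h and Losert \cite{Gu,Lo1,Lo2}, a compactly generated group $\G$ with $\G/\G_0$ of polynomial growth has either polynomial or exponential growth. Proposition \ref{necessary} excludes the latter.
\end{proof}

\subsection{Rigid symmetry of the $ax+b$ group}

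Let $\G=\R^2$ with the product $(t,b)(t',b')=(t+t',b+e^tb')$ and the left Haar measure $e^{-t}dt\,db$. This group is known to be symmetric but not hypersymmetric \cite{FL1,FJM}; the second fact also follows from Proposition \ref{necessary}. Its rigid symmetry is left undecided in \cite{FJM}. We settle this with rank-one projections, a tool familiar from the work of Leptin and Poguntke on solvable groups.

\begin{thm}\label{affine}
The $ax+b$ group is rigidly symmetric. Hence rigid symmetry does not imply hypersymmetry.
\end{thm}

\begin{proof}
It suffices to treat $\mathfrak B:=L^1(\G)\hat\otimes\A$ for a unital $C^*$-algebra $\A\subset\mathbb B(\h)$. For $f\in L^1(\G)$ put $\hat f(t,s):=e^{-t}\int f(t,b)e^{ibs}db$. Consider the unitary representations
$$
[\pi_\pm(t,b)\phi](u):=e^{\pm ibe^u}\phi(u+t)\,,\qquad\phi\in L^2(\R)\,.
$$
The operator $\pi_\pm(f)$ has the kernel $(u,v)\mapsto\hat f(v-u,\pm e^u)$, so $\pi_+\oplus\pi_-$ is faithful on $L^1(\G)$. By Fourier inversion, each $k\in C_{\rm c}^\infty(\R^2)$ is the kernel of $\pi_\pm(f_k^\pm)$ for a unique $f_k^\pm\in L^1(\G)$ with $\pi_\mp(f_k^\pm)=0$. The maps $k\mapsto f_k^\pm$ are continuous. If $\phi\in C_{\rm c}^\infty(\R)$ has $L^2$-norm one, then $p_\phi^\pm:=f^\pm_{\phi\otimes\bar\phi}$ is a self-adjoint idempotent, and by faithfulness
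\begin{equation}\label{corner}
p_\phi^\pm f\,p_\phi^\pm=\langle\pi_\pm(f)\phi,\phi\rangle\,p_\phi^\pm\,,\quad\forall\,f\in L^1(\G)\,.
\end{equation}

Let $\mathfrak I$ be the kernel of the quotient map $\mathfrak B\to L^1(\R)\hat\otimes\A$ induced by $f\mapsto\hat f(\cdot,0)$. The functions on $\R$ with Fourier transform in $C_{\rm c}^\infty(\R\setminus\{0\})$ are dense among the integrable functions of integral zero. So the elements $f_k^\pm\otimes a$ span a dense subspace of $\mathfrak I$. By polarization, the kernels $\phi\otimes\bar\phi$ span a dense subspace of $C_{\rm c}^\infty(\R^2)$. Hence the elements $p_\phi^\pm\otimes a$ also span a dense subspace of $\mathfrak I$.

Let $\mathfrak B^1$ be the unitization, and suppose that some $h=h^*\in\mathfrak B$ has a non-real spectral value $z$. Replacing $z$ by $\bar z$ if necessary, we may assume that $h-z$ is not left invertible. It then lies in a maximal left ideal of $\mathfrak B^1$. The quotient by this ideal is a simple Banach module $E$ containing a vector $\xi\ne0$ with $h\xi=z\xi$. Since $L^1(\R)\hat\otimes\A$ is symmetric, $\mathfrak I$ does not annihilate $E$. So there are $p=p_\phi^\pm$ and $\eta\ne0$ in $E$ with $(p\otimes1)\eta=\eta$.

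For $x\in\mathfrak B^1$, let $\kappa(x)\in\A$ be the compression of $(\pi_\pm\otimes{\rm id})(x)$ to $\phi\otimes\h$. The map $\kappa$ is positive and unital, and by \eqref{corner}
$$
(p\otimes1)\,x\,(p\otimes1)=p\otimes\kappa(x)\,.
$$
The set $\{a\in\A\mid(p\otimes a)\eta=0\}$ is a proper left ideal of $\A$, so some state $\psi$ vanishes on it. Then $\varphi:=\psi\circ\kappa$ is a positive functional on $\mathfrak B^1$ with $\varphi(1)=1$, and $\varphi(x)=0$ whenever $x\eta=0$.

As $E$ is simple, $\xi=c\eta$ and $\eta=d\xi$ for some $c,d\in\mathfrak B^1$. From $(dc-1)\eta=0$ we get $\varphi(dc)=1$, so $\varphi(c^*c)>0$ by the Cauchy--Schwarz inequality. From $c^*(h-z)c\,\eta=0$ we get $z=\varphi(c^*hc)/\varphi(c^*c)\in\R$, a contradiction.
\end{proof}

\end{document}
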